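\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\it Proof:\ \ }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\n}{\nabla}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{A short proof of the K\"ahler quotient theorem\\
for quaternionic K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Cort\'es, Louis, Smyth and Triendl showed that certain submanifolds of a
quaternionic K\"ahler manifold become K\"ahler after division by two
commuting Killing vector fields. We give a short proof of their theorem, under
the same hypotheses, which uses neither connection forms nor structure
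equations. The complex structure is orthogonal to the two moment maps, and one
differentiation of this fact shows that it is parallel in the directions normal
to the orbits. The K\"ahler property follows at once. We also note that the
condition on the moment maps is not needed if the Killing fields commute on
the whole ambient manifold.
\end{abstract}

\section*{Introduction}

The reduction of Galicki and Lawson \cite{GL} turns a quaternionic K\"ahler
manifold $(M,g,Q)$ with symmetries into another quaternionic K\"ahler manifold.
Partial supersymmetry breaking in supergravity calls for a reduction whose
result is K\"ahler instead. Louis, Smyth and Triendl \cite{LST} obtained one by
dividing $M$ by two commuting Killing vector fields which are related by a
complex structure $I$ in $Q$. Cort\'es, Louis, Smyth and Triendl \cite{CLST}
established the general form of the construction, in which this relation is
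required only along a submanifold. Their main result is the following. It is
stated in full in Theorem~\ref{thm:main} and Corollary~\ref{cor:main} below,
which are Theorem~5 and Corollary~1 of \cite{CLST}.

\begin{Th}
Suppose that two Killing vector fields $\xi_1,\xi_2$ of a quaternionic K\"ahler
manifold of nonzero scalar curvature satisfy conditions (i) and (ii) of
Theorem~\ref{thm:main} along a submanifold $N$, and generate a free and proper
action of a two-dimensional Abelian group $A$ on $N$. Then $N$ is a complex
manifold, and its metric and complex structure descend to a K\"ahler structure
on $N/A$.
\end{Th}

The proof in \cite{CLST} works in a frame of $Q$ adapted to $I$, with connection
forms $\omega_1,\omega_2,\omega_3$. The moment maps $P_1,P_2$ are first
expressed through the functions $\omega_\alpha(\xi_j)$. These expressions are
differentiated in order to identify $\ker\omega_1\cap\ker\omega_2$ with the
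normal bundle $\cH$ of the orbits in $N$. A structure equation then shows that
the transversal fundamental form is a constant multiple of $d\omega_3$, hence
closed. At the end one reads off that
\[ \n_XI=0\quad\mbox{for all}\quad X\in\cH, \]
and uses this to check that $I$ is integrable.

Our observation is that this last identity can be proved first, in one line,
and that it makes the whole calculation with connection forms unnecessary. The
moment maps span the plane $I^\perp\subset Q$, and
\[ \langle\n_XI,P_j\rangle=-\langle I,\n_XP_j\rangle
=-\frac{\nu}{2}\,g(X,I\xi_j)=0\quad\mbox{for}\quad X\in\cH, \]
where $\nu$ is the reduced scalar curvature. The Levi-Civita connection of the
quotient is the $\cH$-component of $\n$, so the complex structure of the
quotient is parallel.

The remaining ingredients are not new. Projecting the Levi-Civita connection
\cite{ON} is the familiar way in which Hitchin, Karlhede, Lindstr\"om and
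Ro\v{c}ek \cite{HKLR} treat K\"ahler and hyper-K\"ahler quotients. The short
arguments for the invariance and the integrability of $I$ (Steps 1 and 4 below)
are essentially those of \cite{CLST}. The orthogonality of $I$ to the moment
maps is used, in an adapted frame, in both \cite{LST} and \cite{CLST}.

Section~\ref{sec:basic} records the two standard properties of Killing fields
that we need, and Section~\ref{sec:quot} contains the complete proof.
Section~\ref{sec:ex}, on which the proof does not depend, explains how to apply
the theorem without computing moment maps.

\section{Basic facts about Killing fields and moment maps}\label{sec:basic}

\begin{Def}
Let $(M,g)$ be a Riemannian manifold of dimension $4n$, with Levi-Civita
connection $\n$ and curvature $R$. Let $Q\subset\mathfrak{so}(TM)$ be a
parallel subbundle which is locally spanned by anticommuting almost complex
structures $J_1$, $J_2$, $J_3=J_1J_2$. Then $(M,g,Q)$ is called
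{\sf quaternionic K\"ahler}, provided that $Q\cdot R=0$ in the case $n=1$.
\end{Def}

We assume throughout that the constant $\nu=\frac{scal}{4n(n+2)}$ is nonzero.
The parallel scalar product $\langle B,C\rangle=-\frac{1}{4n}\mathrm{tr}(BC)$
on $\mathfrak{so}(TM)$ makes the $J_\alpha$ orthonormal. The elements of $Q_p$
multiply like imaginary quaternions:
\begin{equation}\label{e:quat}
BC=-\langle B,C\rangle\Id+B\times C,\qquad B,C\in Q_p,
\end{equation}
where $B\times C=\frac12[B,C]$ is the vector product of $Q_p\cong\bR^3$. In
particular $|Bv|=|B||v|$ for $v\in T_pM$, so an element of $Q_p$ is determined
by its value on a single nonzero vector.

The {\sf moment map} $P\in\Gamma(Q)$ of a Killing vector field $\xi$ is the
orthogonal projection of $\n\xi$ to $Q$. We use two classical facts, which are
also the starting point of \cite{CLST}. The first is that \emph{the local flow
of $\xi$ preserves $Q$}. The second is the moment map equation
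\begin{equation}\label{e:moment}
\langle\n_XP,B\rangle=\frac{\nu}{2}\,g(X,B\xi),\qquad X\in T_pM,\ B\in Q_p .
\end{equation}
It is the $Q$-component of the identity $\n_X(\n\xi)=R(X,\xi)$ for Killing
fields, because $\langle R(X,Y),B\rangle=\frac{\nu}{2}g(X,BY)$. Both facts can
be found in \cite[Section~2]{ACDV}, where the name moment map is given to
$P/\nu$.

\section{The quotient construction}\label{sec:quot}

\begin{Th}\label{thm:main}
Let $\xi_1,\xi_2$ be Killing vector fields, with moment maps $P_1,P_2$, on a
quaternionic K\"ahler manifold $(M,g,Q)$ of nonzero scalar curvature. Assume
that the following holds along a submanifold $N\subset M$:
\begin{enumerate}
\item[(i)] $\xi_1$ and $\xi_2$ are tangent to $N$, $[\xi_1,\xi_2]=0$ and
$|\xi_1|=|\xi_2|\neq0$;
\item[(ii)] $P_1P_2$ lies in $Q$, preserves $TN$ and satisfies
$P_1P_2\xi_1=f\xi_2$ for a function $f\in C^\infty(N)$ without zeros.
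\end{enumerate}
Then $I=\frac1fP_1P_2|_N$ defines an integrable complex structure on $N$.
Moreover, $g$ and $I$ induce a transversal K\"ahler structure $(h,J)$ for the
integrable distribution $\cD=\mathrm{span}\{\xi_1,\xi_2\}\subset TN$.
\end{Th}

\noindent
{\bf Remarks:} 1) Let $\cH\cong TN/\cD$ be the orthogonal complement of $\cD$
in $TN$. By a {\sf local leaf space} we mean a surjective submersion
$\pi:U\to U'$ with connected fibers, where $U\subset N$ is open and
$\ker d\pi=\cD|_U$. The last assertion of the theorem says that $g|_\cH$ and
$I|_\cH$ descend to a K\"ahler structure $(h,J)$ on every such $U'$.
Equivalently, they induce K\"ahler structures on the transversals of $\cD$, and
the holonomy transformations preserve these structures.\\
2) Below, $\n$ is always the connection of $M$. We apply it to fields defined
along $N$, in directions tangent to $N$.

\medskip
\pf
The section $I$ of $Q|_N$ maps $\xi_1$ to $\xi_2$, so $|I|=1$ by (i), and hence
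$I^2=-\Id$. It follows that $\cD$ has rank two and is $I$-invariant. It is
integrable because the $\xi_j$ commute on $N$. Since $I$ is skew-symmetric and
preserves $TN$, it also preserves $\cH$. Finally, \eqref{e:quat} gives
$P_1\times P_2=fI\neq0$, so that
\begin{equation}\label{e:span}
P_1\mbox{ and }P_2\mbox{ span the plane }I^\perp\subset Q
\mbox{ at each point of }N.
\end{equation}

\noindent
\emph{Step 1: $I$ is invariant under $\xi_1$ and $\xi_2$.}
The local flow of $\xi_j$ preserves $Q$, $N$, $\xi_1|_N$ and $\xi_2|_N$.
Therefore it preserves $I$, which at each point of $N$ is the only element of
$Q$ taking $\xi_1$ to $\xi_2$.

\medskip\noindent
\emph{Step 2: $\n_XI=0$ for all $X\in\cH$.}
As $Q$ is parallel and $|I|=1$, the derivative $\n_XI$ lies in the plane
$I^\perp\subset Q$. Differentiating $\langle I,P_j\rangle=0$ and using
\eqref{e:moment}, we get
\[ \langle\n_XI,P_j\rangle=-\langle I,\n_XP_j\rangle
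=-\frac{\nu}{2}\,g(X,I\xi_j)=0,\qquad j=1,2, \]
since $I\xi_j\in\cD$. By \eqref{e:span}, this forces $\n_XI=0$.

\medskip\noindent
\emph{Step 3: the local leaf spaces are K\"ahler.}
Let $\pi:U\to U'$ be a local leaf space. The local flows of the $\xi_j$ act
transitively on its fibers and preserve $g$, $\cH$ and $I$. Hence $g|_\cH$ and
$I|_\cH$ descend to an almost Hermitian structure $(h,J)$ on $U'$. Let $\n'$ be
the Levi-Civita connection of $h$, and let $X,Y,Z\in\Gamma(\cH|_U)$ be the lifts
of vector fields $X',Y',Z'$ on $U'$. We identify functions on $U'$ with their
pullbacks to $U$. Then
\[ h(\n'_{X'}Y',Z')=g(\n_XY,Z), \]
because the Koszul formulas for the two sides agree term by term: the bracket of
two lifts is tangent to $N$ and projects to the bracket on $U'$. The lifts of
$JY'$ and $JZ'$ are $IY$ and $IZ$, so
\[ h\big((\n'_{X'}J)Y',Z'\big)=g(\n_X(IY),Z)+g(\n_XY,IZ)
=g\big((\n_XI)Y,Z\big)=0 \]
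by Step 2. Thus $\n'J=0$, that is, $(h,J)$ is K\"ahler.

\medskip\noindent
\emph{Step 4: $I$ is integrable on $N$.}
The bundle $T^{1,0}N$ is spanned by $\xi_1-i\xi_2$ and $\cH^{1,0}$. By Step 1,
the bracket with $\xi_1-i\xi_2$ preserves $\Gamma(T^{1,0}N)$. For
$V,W\in\Gamma(\cH^{1,0})$, Step 2 gives
\[ I[V,W]=I(\n_VW-\n_WV)=\n_V(IW)-\n_W(IV)=i[V,W]. \]
So $T^{1,0}N$ is involutive, and the Newlander--Nirenberg theorem applies.
\qed

\begin{Cor}\label{cor:main}
In the situation of Theorem~\ref{thm:main}, suppose that $\xi_1|_N$ and
$\xi_2|_N$ generate a proper action of a two-dimensional Abelian Lie group $A$
on $N$. If the action is free, then $M'=N/A$ is a manifold with an induced
K\"ahler structure $(h,J)$, and $(N,g,I)\to(M',h,J)$ is a principal $A$-bundle,
a Riemannian submersion and a holomorphic map. If the action is only locally
free, with finite stabilisers, then $(M',h,J)$ is a K\"ahler orbifold.
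\end{Cor}

\pf
The group $A$ is generated by the two flows, so it is connected and its orbits
are the leaves of $\cD$. If the action is free and proper, then $N\to M'$ is a
principal $A$-bundle over a manifold, and Step 3 applies with $U=N$. The
projection is a Riemannian submersion and holomorphic by the definition of $h$
and $J$.

If the stabilisers $A_p$ are finite, the slice theorem for proper actions
\cite{Pa} covers $M'$ by orbifold charts $S/A_p$, where $S$ is an
$A_p$-invariant transversal of $\cD$ through $p$. Each $S$ is K\"ahler by
Theorem~\ref{thm:main}. The action of $A_p$ and the changes of charts are
locally composed of elements of $A$ and holonomy transformations. These preserve
$(h,J)$, by Steps 1 and 3.
\qed

\section{Examples}\label{sec:ex}

\subsection{Killing fields which commute on $M$}

Steps 1--4 involve the moment maps only through \eqref{e:span}. If the Killing
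fields commute on all of $M$, this condition follows from the well-known
equivariance relation for moment maps, cf.\ \cite[Section~2.2.2]{LST}.

\begin{Prop}\label{prop:comm}
Let $\xi_1,\xi_2$ be commuting Killing vector fields on $M$ which are tangent to
a submanifold $N$. Suppose that $I\in\Gamma(Q|_N)$ preserves $TN$ and satisfies
$I^2=-\Id$ and $I\xi_1=\xi_2\neq0$ on $N$. Then the conclusions of
Theorem~\ref{thm:main} hold for $I$, and Corollary~\ref{cor:main} remains valid.
\end{Prop}

\pf
Only \eqref{e:span} has to be checked. The flow of $\xi_1$ preserves $g$, $Q$
and $\xi_2$, and therefore $P_2$. Hence
$0=\mathcal{L}_{\xi_1}P_2=\n_{\xi_1}P_2-[\n\xi_1,P_2]$. For $B\in Q$ we have
$[P_2,B]\in Q$, and so
\[ \langle[P_1,P_2],B\rangle=\langle P_1,[P_2,B]\rangle
=\langle\n\xi_1,[P_2,B]\rangle=\langle\n_{\xi_1}P_2,B\rangle
=\frac{\nu}{2}\,g(\xi_1,B\xi_2). \]
On $N$, equation \eqref{e:quat} gives
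$g(\xi_1,B\xi_2)=g(\xi_1,BI\xi_1)=-\langle B,I\rangle|\xi_1|^2$. Thus
$P_1\times P_2=-\frac{\nu}{4}|\xi_1|^2I\neq0$, which implies \eqref{e:span}.
\qed

\subsection{Quaternionic hyperbolic space}

Identify $M=H^n_\bH$ with the solvable Iwasawa subgroup $L$ of
$\mathrm{Sp}(1,n)$, and choose a left-invariant frame $J_1,J_2,J_3=J_1J_2$ of
$Q$. Let $X_0$ be a left-invariant unit vector field orthogonal to the
nilradical. The center of the nilradical is spanned by the
$X_\alpha=J_\alpha X_0$, and $\mathrm{Ad}(l)$, $l\in L$, acts on it by a
positive scalar $\chi(l)$. The right-invariant fields generated by $X_1$ and
$X_2$ are therefore $\xi_j=\chi^{-1}X_j$. They are commuting Killing fields with
$J_3\xi_1=\xi_2\neq0$, and they generate the left action of a closed subgroup
$A\cong\bR^2$ of $L$. Proposition~\ref{prop:comm}, with $N=M$ and $I=J_3$, shows
that the quotient is a K\"ahler manifold of real dimension $4n-2$. The case
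$n=1$ is treated in \cite[Section~3.1]{CLST} by computing the moment maps.

\end{document}
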